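\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Sym}{\mathsf S}
\newcommand{\NR}{\mathsf{NR}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\p}{\mathsf p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coDer}{\mathsf{coDer}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Post-Lie$_\infty$ algebras and two idempotents]
{Post-Lie$_\infty$ algebras and the centralizer of two idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Lazarev, Sheng and Tang
on the graded Lie algebra that controls post-Lie algebras. For any graded vector
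space $V$, this algebra is the centralizer of the two linear maps
$(x,y)\mapsto(x,0)$ and $(x,y)\mapsto(x,x)$ in the Nijenhuis-Richardson algebra
of $V\oplus V$, so no Jacobi identity has to be checked. The same description
identifies it with the coderivations of the cofree cocommutative cotrialgebra,
and characterizes post-Lie$_\infty$ algebras by $L_\infty$-actions. Finally, we
deduce from one intertwining relation that homotopy Rota-Baxter operators induce
post-Lie$_\infty$ algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Post-Lie algebras up to homotopy}

Post-Lie algebras were defined by Vallette \cite{Val}, who identified their
Koszul duals as the commutative trialgebras. They arise from affine actions on
Lie groups \cite{BDV} and from Rota-Baxter operators \cite{BGN}. For the special
case of pre-Lie algebras, the controlling graded Lie algebra and the homotopy
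version go back to Nijenhuis \cite{Nij} and to Chapoton and Livernet \cite{CL}.
A partial homotopy version of post-Lie algebras appeared in \cite{TBGS}.

The general theory is due to Lazarev, Sheng and Tang \cite{LST}. Their main
theorem gives an explicit graded Lie bracket on
$\Hom(\Sym(V)\otimes\bar\Sym(V),V)$. It identifies this algebra with the
coderivations of the cofree conilpotent cocommutative cotrialgebra on $V$, and
shows that for $V$ concentrated in degree $-1$ its Maurer-Cartan elements are
the post-Lie structures. For general $V$ the Maurer-Cartan elements are called
post-Lie$_\infty$ structures. They are characterized in \cite{LST} by
$L_\infty$-actions, and are produced there from homotopy Rota-Baxter operators,
extending \cite{LST21,CC}.

The proof in \cite{LST} first constructs the cotrialgebra and then recovers its
coderivations from iterated coproducts. The characterization by actions takes a
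further argument, with completed duals, an adjunction and a shuffle computation.
One can also obtain the bracket from the convolution algebras of \cite{LV}, once
the Koszul dual cooperad has been determined.

\subsection{Doubles}

The idea of passing from $V$ to $V\oplus V$ is not ours. Gubarev and Kolesnikov
\cite{GK13}, \cite[Section 3.2]{GK14} proved, for operations of any arity and by
induction on monomials, that an algebra is a post-algebra of a given variety
exactly when its double lies in that variety. See \cite{PBG} for the equivalent
splitting of operads. Recently Letourmy \cite[Proposition 2.9]{Let} described
post-Lie algebras as Lie algebras with two idempotent endomorphisms, which are
the ones used below. He also recovered the cohomology of \cite{LST} from an
associated Chevalley-Eilenberg complex \cite[Section 5]{Let}. These are the
closest earlier results. Our step is to impose the two idempotents on all
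multilinear maps of a graded space, before any algebra structure is chosen, and
to derive the bracket and the homotopy theory from this.

\subsection{Main results and outline of the paper}

The proof can be pictured as follows. Think of
$f\in\Hom(\Sym(V)\otimes\bar\Sym(V),V)$ as a formal map $f(x,y)$ with
$f(x,0)=0$. The vector fields
\[
f(x,x)\,\partial_x+f(x,y)\,\partial_y
\]
are exactly the formal vector fields on $V\oplus V$ that vanish at the origin and
commute with $(x,y)\mapsto(x,0)$ and $(x,y)\mapsto(x,x)$. They therefore form a
Lie algebra.

In Section \ref{sec:con}, we make this precise and prove the main theorem of
\cite{LST} in full. Theorem \ref{thm:main} gives the bracket, the pre-Lie
identity and the Maurer-Cartan elements \cite[Theorems 2.15, 2.17 and Remark
2.16]{LST}. Its proof uses neither operads nor trialgebras. Theorem
\ref{thm:cofree} gives cofreeness and the identification with coderivations
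\cite[Theorem 2.12 and Proposition 2.14]{LST}.

In Section \ref{sec:hom}, we deduce the characterization by $L_\infty$-actions
\cite[Theorems 4.12, 4.13]{LST} and the results on homotopy Rota-Baxter operators
\cite[Theorems 5.6, 5.9, 5.10]{LST}. We do not revisit the explicit coboundary
formulas or the geometric examples of \cite{LST}.

Nothing is assumed from \cite{LST}, \cite{Val} or the papers on doubles. The
only outside input is the list of standard facts (S1)--(S3) below.

\subsection{Notation and conventions}

Vector spaces are $\mathbb Z$-graded, of any dimension, over a field of
characteristic zero, and the Koszul sign rule is in force. $\Hom$ and duals are
spanned by homogeneous maps. Composition is written by juxtaposition, and
$\circ$ is reserved for pre-Lie products.

Let $\Sym(U)$ be the symmetric coalgebra, with unshuffle coproduct
$\Delta X=\sum X_{(1)}\otimes X_{(2)}$ and projection $\pr:\Sym(U)\to U$. Maps
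defined on $\bar\Sym(U)=\bigoplus_{n\ge1}\Sym^n(U)$ are extended by
$1\mapsto0$. A linear map $t$ of degree $0$ induces a coalgebra morphism
$\Sym(t)$. Put $\NR(U)=\Hom(\bar\Sym(U),U)$, and for $F,G\in\NR(U)$ set
\[
\widehat F(X)=\sum F(X_{(1)})X_{(2)},\qquad F\circ G=F\widehat G .
\]
We use the following facts about the cofree conilpotent cocommutative coalgebra;
see \cite{LS,LV}.
\begin{itemize}
\item[(S1)] Every $\Theta:\bar\Sym(U)\to U'$ of degree $0$ is the projection of a
unique coalgebra morphism $\bar\Theta:\Sym(U)\to\Sym(U')$ with $\bar\Theta(1)=1$.
\item[(S2)] $\widehat F$ is the unique coderivation with projection $F$. More
generally, a coderivation along a coalgebra morphism $\phi$ is determined by its
projection. Hence $\phi\widehat F=\widehat{F'}\phi$ if and only if
$\pr\,\phi\widehat F=F'\phi$.
\item[(S3)] $(\NR(U),\circ)$ is a graded pre-Lie algebra: its associator is graded
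symmetric in the last two arguments. Its commutator is the Nijenhuis-Richardson
Lie bracket.
\end{itemize}
A {\bf Maurer-Cartan element} of a graded pre-Lie algebra is an element $F$ of
degree $1$ with $[F,F]=0$, that is, $F\circ F=0$. Those of $\NR(U)$ are the
{\bf $L_\infty$-structures} on $U$. An {\bf $L_\infty$-morphism} from $F$ to $F'$
is a map $\Theta$ as in (S1) with $\Theta\widehat F=F'\bar\Theta$.

We identify $\Sym(\g\oplus\h)$ with $\Sym(\g)\otimes\Sym(\h)$, and write
$\p_1,\p_2$ for the projections of $\g\oplus\h$ onto its summands. For
$l\in\NR(\g)$ and $R:\bar\Sym(\g\oplus\h)\to\h$ of the same degree, put
\[
l\ltimes R=\big(l\,\Sym(\p_1),\,R\big)\in\NR(\g\oplus\h).
\]
The definition of the hat and the cocommutativity of $\Delta$ give
\begin{equation}\label{eq:hat}
\widehat{l\ltimes R}\,(X\otimes Y)=\widehat l(X)\otimes Y
+\sum(-1)^{|R||X_{(1)}|}\,X_{(1)}\otimes R(X_{(2)}\otimes Y_{(1)})\,Y_{(2)} .
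\end{equation}
By (S2), we have $\Sym(\p_1)\,\widehat{l\ltimes R}=\widehat l\;\Sym(\p_1)$.
Therefore
\begin{equation}\label{eq:semi}
(l\ltimes R)\circ(l'\ltimes R')=(l\circ l')\ltimes\big(R\;\widehat{l'\ltimes R'}\big).
\end{equation}

\section{The controlling algebra as a centralizer}\label{sec:con}

In this section, we construct the controlling algebra of post-Lie algebras inside
$\NR(V\oplus V)$. We then identify it with the coderivations of the cofree
cotrialgebra.

\subsection{The bracket and its Maurer-Cartan elements}

\begin{defi}(\cite{Val})
A {\bf post-Lie algebra} is a Lie algebra $(W,[\cdot,\cdot])$ with a bilinear
product $\rhd$ such that, for all $x,y,z\in W$,
\begin{align}
x\rhd[y,z]&=[x\rhd y,z]+[y,x\rhd z],\label{eq:post1}\\
([x,y]+x\rhd y-y\rhd x)\rhd z&=x\rhd(y\rhd z)-y\rhd(x\rhd z).\label{eq:post2}
\end{align}
\end{defi}

Let $V$ be a graded vector space and $E=V\oplus V$. Define $e,d:E\to E$ by
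\[
e(x,y)=(x,0),\qquad d(x,y)=(x,x),
\]
so that $dd=de=d$. The image of $\Sym(e)$ is $\Sym(V)\otimes1$. Hence
\[
\PL(V):=\Hom(\Sym(V)\otimes\bar\Sym(V),V)
=\{f:\bar\Sym(E)\to V\mid f\,\Sym(e)=0\}.
\]
The diagonal $V\to E$ induces $\Delta:\Sym(V)\to\Sym(E)$, so
$\Sym(d)=\Delta\,\Sym(\p_1)$. For arbitrary $f,g:\bar\Sym(E)\to V$, define
\[
f^C=f\Delta\in\NR(V),\qquad
\tilde f=(f\,\Sym(d),f)=f^C\ltimes f\in\NR(E),\qquad
f\circ g=fD_g,
\]
where $D_g$ is the coderivation of $\Sym(E)$ with projection $\tilde g$. By
\eqref{eq:hat},
\begin{equation}\label{eq:circ}
\begin{split}
(f\circ g)(X\otimes Y)={}&\sum f\big(g(X_{(1)}\otimes X_{(2)})X_{(3)}\otimes Y\big)\\
&+\sum(-1)^{|g||X_{(1)}|}f\big(X_{(1)}\otimes g(X_{(2)}\otimes Y_{(1)})Y_{(2)}\big).
\end{split}
\end{equation}
For $f,g\in\PL(V)$, this is the product of \cite[Theorem 2.15]{LST}, with the
sums over shuffles written as coproducts.

We say that $F\in\NR(E)$ {\bf commutes} with a linear map $t:E\to E$ if
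$tF=F\,\Sym(t)$. By (S2), this is equivalent to
$\Sym(t)\widehat F=\widehat F\,\Sym(t)$.

\begin{lem}\label{lem:cent}
The elements of $\NR(E)$ commuting with $d$ are exactly the maps $\tilde f$.
Moreover, $\tilde f$ commutes with $e$ if and only if $f\in\PL(V)$.
\end{lem}

\begin{proof}
For $F=(a,f)$, the equation $dF=F\,\Sym(d)$ reads $(a,a)=(a\,\Sym(d),f\,\Sym(d))$.
Since $dd=d$, it is equivalent to $a=f\,\Sym(d)$. Since $de=d$, the equation
$e\tilde f=\tilde f\,\Sym(e)$ reads $(f\,\Sym(d),0)=(f\,\Sym(d),f\,\Sym(e))$.
\end{proof}

This lemma is all that the main result needs.

\begin{thm}\label{thm:main}
Let $V$ be a graded vector space.
\begin{itemize}
\item[\rm(i)] The product \eqref{eq:circ} makes $\PL(V)$ a graded pre-Lie algebra,
and $f\mapsto\tilde f$ is an isomorphism onto the subalgebra of $\NR(E)$
consisting of the elements that commute with $d$ and $e$. In particular,
\[
[f,g]_\PL=f\circ g-(-1)^{|f||g|}g\circ f
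\]
is a graded Lie bracket on $\PL(V)$.
\item[\rm(ii)] If $V$ is an ordinary vector space $W$ placed in degree $-1$, then
\[
\PL^n(V)=\bigoplus_{i=0}^n\Hom(\wedge^iW\otimes\wedge^{n+1-i}W,W),
\]
and the Maurer-Cartan elements of $\PL(V)$ are exactly the post-Lie algebra
structures on $W$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{lem:cent}, $D_g$ commutes with $\Sym(d)$. So for all
$f,g:\bar\Sym(E)\to V$,
\begin{equation}\label{eq:key}
\tilde f\circ\tilde g=\big(f\,\Sym(d)D_g,\;fD_g\big)
=\big(fD_g\,\Sym(d),\;fD_g\big)=\widetilde{f\circ g}.
\end{equation}
If $f,g\in\PL(V)$, then $D_g$ also commutes with $\Sym(e)$. Thus
$(f\circ g)\Sym(e)=f\,\Sym(e)D_g=0$, and $f\circ g\in\PL(V)$. The map
$f\mapsto\tilde f$ is injective, and Lemma \ref{lem:cent} describes its image.
The pre-Lie identity is inherited from $\NR(E)$.

(ii) Here $\Sym^n(V)$ is $\wedge^nW$ in degree $-n$, which gives the formula for
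$\PL^n(V)$. An element $\pi$ of degree $1$ consists of a skew bracket
$[x,y]=\pi(1\otimes xy)$ and a product $x\rhd y=\pi(x\otimes y)$. By
\eqref{eq:circ}, the three components of $\pi\circ\pi$ are
\begin{align*}
(\pi\circ\pi)(1\otimes xyz)&=[[x,y],z]-[[x,z],y]+[[y,z],x],\\
(\pi\circ\pi)(x\otimes yz)&=[x\rhd y,z]-[x\rhd z,y]-x\rhd[y,z],\\
(\pi\circ\pi)(xy\otimes z)&=([x,y]+x\rhd y-y\rhd x)\rhd z-x\rhd(y\rhd z)+y\rhd(x\rhd z).
\end{align*}
Their vanishing is the Jacobi identity, \eqref{eq:post1} and \eqref{eq:post2},
respectively.
\end{proof}

\subsection{Coderivations of the cofree cotrialgebra}

\begin{defi}(\cite{Val})
A {\bf commutative trialgebra} is a graded commutative associative algebra
$(A,\cdot)$, without unit, with a second product $\ast$ such that
\[
a\ast(b\ast c)=(a\ast b)\ast c=(a\cdot b)\ast c,\qquad
a\ast(b\cdot c)=(a\ast b)\cdot c .
\]
A {\bf cocommutative cotrialgebra} is a space $K$ with two coproducts
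$\Delta_K,\delta$ satisfying the dual identities. Equivalently, their transposes
$\cdot,\ast$ make $K^*$ a commutative trialgebra. It is {\bf conilpotent} if each
element is killed by all sufficiently long iterated coproducts. Morphisms and
coderivations are required to respect both coproducts.
\end{defi}

In a commutative trialgebra, put $L_a=a\ast(-)$. For lists
$\mathbf a=(a_1,\dots,a_p)$ and $\mathbf b=(b_1,\dots,b_q)$, with $p\ge0$ and
$q\ge1$, consider the word
\[
w(\mathbf a;\mathbf b)=L_{a_1}\cdots L_{a_p}(b_1\cdots b_q).
\]
The axioms say that $L_aL_b=L_{a\ast b}=L_{a\cdot b}$ and
$L_a(b\cdot c)=L_a(b)\cdot c$. In particular, the $L_a$ commute in the graded
sense. Hence $w$ is graded symmetric in each list, and
\begin{equation}\label{eq:words}
w(\mathbf a;\mathbf b)\cdot w(\mathbf a';\mathbf b')=\pm\,w(\mathbf a,\mathbf a';\mathbf b,\mathbf b'),
\qquad
w(\mathbf a;\mathbf b)\ast w(\mathbf a';\mathbf b')=w(\mathbf a,\mathbf b,\mathbf a';\mathbf b'),
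\end{equation}
where $\pm$ is the Koszul sign. These are the rules of Vallette's free algebra
\cite{Val}. In a cotrialgebra $K$, let $\theta_{p,q}:K\to K^{\otimes(p+q)}$ be the
iterated coproduct dual to $w$.

Let $\kappa$ be the quotient map from $\Sym(E)$ to
\[
C=\Sym(E)/\operatorname{Im}\Sym(e)=\Sym(V)\otimes\bar\Sym(V),
\]
and let $\varpi:C\to V$ be the projection onto $1\otimes V$. Since
$\operatorname{Im}\Sym(e)$ is a subcoalgebra, the formulas
\begin{equation}\label{eq:cop}
\Delta_C\,\kappa=(\kappa\otimes\kappa)\Delta,\qquad
\delta\,\kappa=(\kappa\,\Sym(d)\otimes\kappa)\Delta
\end{equation}
define coproducts on $C$. They are those of \cite[Theorem 2.12]{LST}. Indeed,
$\Delta_C$ unshuffles both factors, and
$\delta(X\otimes Y)=\sum\kappa(X_{(1)}\otimes X_{(2)})\otimes(X_{(3)}\otimes Y)$.

\begin{thm}\label{thm:cofree}
$(C,\Delta_C,\delta)$ is the cofree conilpotent cocommutative cotrialgebra on $V$.
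For $f\in\PL(V)$, the map $D_f$ descends to a coderivation $\Psi(f)$ of $C$, and
$\Psi:\PL(V)\to\coDer(C)$ is an isomorphism of graded Lie algebras.
\end{thm}

\begin{proof}
The dual $C^*$ is an ideal of the commutative algebra $\Sym(E)^*$, and
$a\ast b=\sigma(a)\cdot b$, where $\sigma=\Sym(d)^*$ is an idempotent algebra
endomorphism. The axioms follow: the first three expressions equal
$\sigma(a)\sigma(b)c$, and the last two equal $\sigma(a)bc$. (This is the
averaging construction of \cite[Section 2.4]{GK14}.) Both coproducts split the
length of a monomial into two positive parts, so $C$ is conilpotent.

For $\lambda\in V^*$, let $\lambda'=\lambda\p_1\pr$ and
$\lambda''=\lambda\p_2\pr$ in $\Sym(E)^*$. Then $\lambda\varpi=\lambda''$ and
$\sigma(\lambda'')=\lambda'$, so
\begin{equation}\label{eq:mono}
w(\lambda_1\varpi,\dots,\lambda_p\varpi;\mu_1\varpi,\dots,\mu_q\varpi)
=\lambda_1'\cdots\lambda_p'\,\mu_1''\cdots\mu_q''.
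\end{equation}
In other words, $\varpi^{\otimes(p+q)}\theta_{p,q}$ is the projection onto
$\Sym^p(V)\otimes\Sym^q(V)$, followed by the symmetrization isomorphism onto the
$\mathbb S_p\times\mathbb S_q$-invariants of $V^{\otimes(p+q)}$. In particular,
the span $A\subset C^*$ of the words \eqref{eq:mono} separates the points of $C$.

Let $K$ be a conilpotent cocommutative cotrialgebra, and let $\phi:K\to V$ have
degree $0$. For $k\in K$, the tensors $\phi^{\otimes(p+q)}\theta_{p,q}(k)$ are
$\mathbb S_p\times\mathbb S_q$-invariant, and almost all of them vanish. So there
is exactly one linear map $\Phi:K\to C$ with
$\varpi^{\otimes(p+q)}\theta_{p,q}\Phi=\phi^{\otimes(p+q)}\theta_{p,q}$ for all
$p,q$, that is, with
\[
\Phi^*w(\lambda_1\varpi,\dots;\mu_1\varpi,\dots)=w(\lambda_1\phi,\dots;\mu_1\phi,\dots).
\]
Any morphism lifting $\phi$ has this property, which proves uniqueness.
Conversely, the case $(p,q)=(0,1)$ gives $\varpi\Phi=\phi$, and by
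\eqref{eq:words} the map $\Phi^*$ preserves both products on $A$. Since
$A\otimes A$ separates the points of $C\otimes C$, the map $\Phi$ is a morphism.
Thus $C$ is cofree.

For $f\in\PL(V)$, the coderivation $D_f$ commutes with $\Sym(e)$, so it descends
to $C$. It also commutes with $\Sym(d)$, so by \eqref{eq:cop} the induced map
$\Psi(f)$ is a coderivation of both coproducts. By construction,
$\varpi\Psi(f)=f$. If $D\in\coDer(C)$ and $\varpi D=0$, then the derivation $D^*$
kills every $\lambda\varpi$. It therefore kills $A$, and $D=0$. Hence $\Psi$ is
bijective, with inverse $D\mapsto\varpi D$. Finally,
$\varpi\Psi(f)\Psi(g)=f\circ g$, so $\Psi$ preserves brackets.
\end{proof}

\section{Post-Lie$_\infty$ algebras and homotopy Rota-Baxter operators}\label{sec:hom}

In this section, we apply \eqref{eq:key} to Maurer-Cartan elements of degree $1$
for an arbitrary graded space, first to characterize them and then to construct
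them.

\subsection{Characterization by $L_\infty$-actions}

\begin{defi}(\cite{LST})
A {\bf post-Lie$_\infty$ structure} on $V$ is a Maurer-Cartan element of $\PL(V)$.
An {\bf open-closed homotopy Lie algebra} $(\g,\h,l,R)$ consists of an
$L_\infty$-structure $l$ on $\g$ and a map $R:\bar\Sym(\g\oplus\h)\to\h$ of degree
$1$ with
\[
R\;\widehat{l\ltimes R}=0 .
\]
It is an {\bf $L_\infty$-action} if $R$ vanishes on $\Sym(\g)\otimes1$.
\end{defi}

Expanded by \eqref{eq:hat}, the displayed equation is the identity in
\cite[Definition 4.8]{LST}. By \eqref{eq:semi}, $(\g,\h,l,R)$ is an open-closed
homotopy Lie algebra if and only if $l\ltimes R$ is an $L_\infty$-structure on
$\g\oplus\h$. This is the point of view of Mehta and Zambon \cite{MZ}.

\begin{thm}\label{thm:action}
For $M\in\PL^1(V)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $M$ is a post-Lie$_\infty$ structure on $V$;
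\item[\rm(ii)] $\widetilde M$ is an $L_\infty$-structure on $V\oplus V$;
\item[\rm(iii)] $M^C$ is an $L_\infty$-structure on $V$, and $(V,V,M^C,M)$ is an
$L_\infty$-action.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:key}, $\widetilde M\circ\widetilde M=\widetilde{M\circ M}$, so (i) is
equivalent to (ii). Since $\widetilde M=M^C\ltimes M$, (ii) is equivalent to (iii).
\end{proof}

Here $M^C(X)=\sum M(X_{(1)}\otimes X_{(2)})$ is the {\bf sub-adjacent}
$L_\infty$-structure of \cite[Theorem 4.12]{LST}.

\subsection{Homotopy Rota-Baxter operators}

Let $(\g,\h,l,R)$ be an open-closed homotopy Lie algebra, and put $Q=l\ltimes R$.
For $\Theta:\bar\Sym(\h)\to\g$ of degree $0$, put
$\vartheta=(\Theta\,\Sym(\p_2),0)\in\NR(\g\oplus\h)$. The coderivation
$\widehat\vartheta$ lowers the number of factors from $\h$. So it is locally
nilpotent, $\exp\widehat\vartheta$ is a coalgebra automorphism, and the binomial
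formula gives
\[
\exp\big([\,\cdot\,,\widehat\vartheta\,]\big)\,\widehat Q
=\exp(-\widehat\vartheta)\,\widehat Q\,\exp(\widehat\vartheta).
\]

\begin{defi}(\cite[Definition 5.4]{LST})
The map $\Theta$ is a {\bf homotopy Rota-Baxter operator} if the component
$\bar\Sym(\h)\to\g$ of this coderivation vanishes.
\end{defi}

For any $\Theta$, define
\[
T=\bar\Theta\otimes\Id:\Sym(\h\oplus\h)\to\Sym(\g\oplus\h),\qquad M=RT .
\]
Thus $M(X\otimes Y)=R(\bar\Theta(X)\otimes Y)$. When $R$ is an action, expanding
$\bar\Theta$ gives the operations of \cite[Theorem 5.10]{LST}. The equivalence of
(i) and (ii) below is \cite[Proposition 5.8]{LST}, and for actions it goes back to
\cite{CC}. We prove it again, together with the form (iii) that we use.

\begin{lem}\label{lem:rb}
The following are equivalent:
\[
\text{\rm(i) $\Theta$ is a homotopy Rota-Baxter operator;}\quad
\text{\rm(ii) }\ l\bar\Theta=\Theta\widehat{M^C};\quad
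\text{\rm(iii) }\ TD_M=\widehat QT .
\]
\end{lem}

\begin{proof}
Every term in the image of $\widehat\vartheta$ has a factor from $\g$. Hence
$\vartheta\widehat\vartheta=0$ and
$\pr\exp(\pm\widehat\vartheta)=\pr\pm\vartheta$. The restriction of
$\exp\widehat\vartheta$ to $\Sym(\h)$ is therefore the coalgebra morphism with
projection $(\Theta,\pr)$, which is $T\Delta$ by (S1). So the component in the
definition is
\[
\big(\p_1\pr-\Theta\,\Sym(\p_2)\big)\widehat Q\,T\Delta
=l\bar\Theta-\Theta\,\Sym(\p_2)\widehat Q\,T\Delta .
\]
Since $\Sym(\p_2)T\Delta=\Id$, the map $\Sym(\p_2)\widehat Q\,T\Delta$ is a
coderivation of $\Sym(\h)$. Its projection is $RT\Delta=M^C$, so it equals
$\widehat{M^C}$. Thus (i) is equivalent to (ii).

By (S2), (iii) holds if and only if the two sides have the same projection. The
projection of $T$ is $(\Theta\,\Sym(\p_1),\p_2\pr)$, and
$\Sym(\p_1)D_M=\widehat{M^C}\,\Sym(\p_1)$. Hence
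\[
\pr\,TD_M=\big(\Theta\widehat{M^C}\,\Sym(\p_1),\,M\big),\qquad
\pr\,\widehat QT=\big(l\bar\Theta\,\Sym(\p_1),\,M\big).
\]
These agree if and only if (ii) holds.
\end{proof}

\begin{thm}\label{thm:rb}
Let $\Theta$ be a homotopy Rota-Baxter operator on an open-closed homotopy Lie
algebra $(\g,\h,l,R)$, and let $M=R(\bar\Theta\otimes\Id)$.
\begin{itemize}
\item[\rm(i)] $M^C$ is an $L_\infty$-structure on $\h$, and $\Theta$ is an
$L_\infty$-morphism from $M^C$ to $l$.
\item[\rm(ii)] If $(\g,\h,l,R)$ is an $L_\infty$-action, then $M$ is a
post-Lie$_\infty$ structure on $\h$.
\end{itemize}
Conversely, every post-Lie$_\infty$ structure $N$ on $V$ arises in this way, from
the identity map of $V$ and the action $(V,V,N^C,N)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rb}(iii),
\[
M\circ M=RTD_M=R\widehat QT=0 .
\]
Formula \eqref{eq:key} was proved for all maps $\bar\Sym(\h\oplus\h)\to\h$, so
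$\widetilde M\circ\widetilde M=0$. By \eqref{eq:semi}, this gives
$M^C\circ M^C=0$. Lemma \ref{lem:rb}(ii) says that $\Theta$ is a morphism, which
proves (i). If $R$ vanishes on $\Sym(\g)\otimes1$, then $M$ vanishes on
$\Sym(\h)\otimes1$. Thus $M\in\PL^1(\h)$, which proves (ii).

For the converse, $(V,V,N^C,N)$ is an action by Theorem \ref{thm:action}. The
identity map of $V$ is $\Theta=\pr$, for which $\bar\Theta=\Id$ and $M=N$.
Condition (ii) of Lemma \ref{lem:rb} then reads $N^C=\pr\,\widehat{N^C}$, which
holds by (S2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGN} C. Bai, L. Guo and X. Ni, Nonabelian generalized Lax pairs, the
classical Yang-Baxter equation and PostLie algebras. \emph{Comm. Math. Phys.} 297
(2010), 553--596.

\bibitem{BDV} D. Burde, K. Dekimpe and K. Vercammen, Affine actions on Lie groups
and post-Lie algebra structures. arXiv:1109.0251.

\bibitem{CC} R. Caseiro and J. Nunes da Costa, $\mathcal O$-operators on Lie
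$\infty$-algebras with respect to Lie $\infty$-actions. \emph{Comm. Algebra} 50
(2022).

\bibitem{CL} F. Chapoton and M. Livernet, Pre-Lie algebras and the rooted trees
operad. \emph{Int. Math. Res. Not.} (2001), 395--408.

\bibitem{GK13} V. Gubarev and P. Kolesnikov, Embedding of dendriform algebras into
Rota-Baxter algebras. \emph{Cent. Eur. J. Math.} 11 (2013), 226--245.

\bibitem{GK14} V. Gubarev and P. Kolesnikov, Operads of decorated trees and their
duals. \emph{Comment. Math. Univ. Carolin.} 55 (2014), 421--445.

\bibitem{LS} T. Lada and J. Stasheff, Introduction to sh Lie algebras for
physicists. \emph{Internat. J. Theoret. Phys.} 32 (1993), 1087--1103.

\bibitem{LST21} A. Lazarev, Y. Sheng and R. Tang, Deformations and homotopy theory
of relative Rota-Baxter Lie algebras. \emph{Comm. Math. Phys.} 383 (2021),
595--631.

\bibitem{LST} A. Lazarev, Y. Sheng and R. Tang, Homotopy theory of post-Lie
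algebras. arXiv:2504.19998.

\bibitem{Let} T. Letourmy, Homology and modules of Yetter-Drinfeld braces.
arXiv:2612.05564.

\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic Operads}. Springer, 2012.

\bibitem{MZ} R. Mehta and M. Zambon, $L_\infty$-algebra actions.
\emph{Differential Geom. Appl.} 30 (2012), 576--587.

\bibitem{Nij} A. Nijenhuis, Sur une classe de propri\'et\'es communes \`a quelques
types diff\'erents d'alg\`ebres. \emph{Enseign. Math.} 14 (1968), 225--277.

\bibitem{PBG} J. Pei, C. Bai and L. Guo, Splitting of operads and Rota-Baxter
operators on operads. arXiv:1306.3046.

\bibitem{TBGS} R. Tang, C. Bai, L. Guo and Y. Sheng, Homotopy Rota-Baxter operators
and post-Lie algebras. \emph{J. Noncommut. Geom.} 17 (2023), 1--35.

\bibitem{Val} B. Vallette, Homology of generalized partition posets. \emph{J. Pure
Appl. Algebra} 208 (2007), 699--725.

\end{thebibliography}

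\end{document}
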